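\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{myTheorem}{Theorem}
\newtheorem{myLemma}{Lemma}

\def\lc{\lambda^{C}}
\def\lb{\lambda^{B}}
\def\mc{\mu^{C}}
\def\mb{\mu^{B}}
\def\li{\lambda_{\rm I}}
\def\lii{\lambda_{\rm II}}
\def\mi{\mu_{\rm I}}
\def\mii{\mu_{\rm II}}
\def\sm{\setminus}
\def\Son{S^{\rm on}}

\begin{document}

\title{A short proof of the factorization of $SU(3)$ scalar products at infinite Bethe roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wheeler showed that in a generalized $SU(3)$-invariant model, the scalar product of a generic Bethe vector with a Bethe eigenvector becomes a product of two determinants when either family of Bethe roots is sent to infinity. We give a short algebraic proof. An infinite root acts as a zero mode of the monodromy matrix. This zero mode passes through the first level of the nested Bethe Ansatz, and what remains is an elementary $SU(2)$ calculation. The proof uses no lattice partition function and no explicit formula for the generic scalar product, and it places no restriction on the pseudo-vacuum eigenfunctions.
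\end{abstract}

\maketitle

\section{Introduction}

Form factors and correlation functions of models solved by the Bethe Ansatz are assembled from scalar products of Bethe vectors. In most applications one of the two vectors is an eigenvector of the transfer matrix and the other is generic, and progress depends on having a compact formula for this case.

For $SU(2)$-invariant models such a formula exists. The generic scalar product is a sum over partitions of the rapidities \cite{kor,kbi}, and Slavnov \cite{sla} found that the Bethe equations turn it into a determinant. When all Bethe roots tend to infinity, Slavnov's determinant degenerates to one of Vandermonde type \cite{kos,fw}.

For $SU(3)$-invariant models the sum over partitions is due to Reshetikhin \cite{res}. The main result of Wheeler's paper \cite{whe} is that, once the Bethe equations are imposed and one of the two families of roots is sent to infinity, the scalar product is a Slavnov determinant times a determinant of Vandermonde type.\footnote{For the fundamental spin chain with both families infinite, \cite{whe} credits an unpublished factorization to Caetano.} We know of three derivations. The original one evaluates the lattice partition function in Reshetikhin's sum, computes four limits of it, and resums the outcome. Foda and Wheeler \cite{fw2} work with vertex models, and first prove that certain coloured partition functions are independent of the colours. In \cite{whe2} the result is a limit of multiple integral formulae, which rest on the action formulae of \cite{bprs}.

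The proof given here works directly with the Bethe vectors, in four steps. {\bf 1.} If the monodromy matrix tends to the identity at infinity, sending a second-level rapidity to infinity produces the zero mode of $t_{23}$. {\bf 2.} This operator passes through the first level of the dual Bethe vector and becomes the zero mode of an $SU(2)$ monodromy matrix. The result is a recursion for the scalar product, and a reflection gives the matching recursion at the first level. {\bf 3.} A comparison of two models shows that both recursions survive the substitution of the Bethe equations, with no assumption at infinity. {\bf 4.} The determinant of Vandermonde type solves the recursions, and Slavnov's formula is the initial value. Besides Slavnov's formula, which the earlier proofs also quote, we use only textbook facts about the algebraic Bethe Ansatz.

Several of the ingredients are known. The role of the global generators in the $SU(2)$ case is classical \cite{ft,fad}. Moving a generator through a level of the nesting is a familiar device in proofs of the highest weight property; see, for example, \cite{fk}. The reflection appears in \cite{bprs}, and our proof of it uses the trace formula of Tarasov and Varchenko \cite{tv}. The closest work is the zero modes method of Pakuliak, Ragoucy and Slavnov \cite{prs}. Up to normalization and transposition, our equations (\ref{ket}) and (\ref{bra}) are in Section 3.1 of that paper, where they are deduced from the general action formulae of \cite{bprs} and applied to form factors. Our contribution is to obtain Wheeler's theorem from these two equations, to derive them without the action formulae, and to supply step {\bf 3}.

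Section {\bf\ref{s:nba}} sets up the models and their Bethe vectors, and Section {\bf\ref{s:su2}} collects the $SU(2)$ facts. The theorem is stated and proved in Section {\bf\ref{s:su3}}, and Section {\bf\ref{s:disc}} comments on the order of limits. Appendix {\bf\ref{app:poly}} proves the standard fact that makes the statement of the theorem meaningful. Appendix {\bf\ref{app:pf}}, which the proof does not use, gives a brief derivation of the partition function formula of \cite{whe}.

\section{Nested Bethe vectors of $SU(3)$-invariant models}
\label{s:nba}

\subsection{Notation}

Put
\begin{align*}
g(x,y)=\frac{1}{x-y},
\qquad
f(x,y)=1+g(x,y),
\qquad
R_{\alpha\beta}(x,y)=1+g(x,y)P_{\alpha\beta},
\end{align*}
where $P_{\alpha\beta}$ permutes two auxiliary copies of $\mathbb{C}^3$, or of $\mathbb{C}^2$. A set in place of a single argument, in a function or in a commuting family of operators, stands for the product over that set. Thus $f(X,Y)=\prod_{x\in X}\prod_{y\in Y}f(x,y)$. Rapidities are always in general position.

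\subsection{Generalized models}

A {\it model} is a $3\times3$ matrix $T(x)=(t_{ij}(x))$ of operators on a space $\mathcal{H}$ which satisfies
\begin{align}
\label{rtt}
R_{\alpha\beta}(x,y)T_{\alpha}(x)T_{\beta}(y)
=
T_{\beta}(y)T_{\alpha}(x)R_{\alpha\beta}(x,y),
\end{align}
together with pseudo-vacua $|0\rangle$, $\langle0|$ such that $\langle0|0\rangle=1$ and
\begin{align*}
t_{ii}(x)|0\rangle=a_i(x)|0\rangle,
\qquad
\langle0|t_{ii}(x)=a_i(x)\langle0|,
\qquad
t_{kj}(x)|0\rangle=0,
\qquad
\langle0|t_{jk}(x)=0
\qquad(j<k).
\end{align*}
The $a_i$ are non-zero rational functions, and we write $r_1=a_1/a_2$, $r_2=a_2/a_3$. In components, (\ref{rtt}) is
\begin{align}
\label{comm}
[t_{ij}(x),t_{kl}(y)]
=
g(x,y)\big(t_{kj}(y)t_{il}(x)-t_{kj}(x)t_{il}(y)\big).
\end{align}
Each $t_{ij}(x)$ is a commuting family. A product of solutions of (\ref{rtt}) acting in different spaces is again a solution.

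\subsection{Polynomial models and zero modes}
\label{ss:poly}

Call a model {\it polynomial} if $T(x)$ is a polynomial in $1/x$ whose constant term is the identity. To construct such models, let $e_{ij}$ be the generators of $\mathfrak{gl}_3$ acting in a Verma module of highest weight $(h_1,h_2,h_3)$. The matrix $(\delta_{ij}+e_{ji}/x)$ satisfies (\ref{comm}). With the highest weight vector and its dual as pseudo-vacua, it is a model with $a_i(x)=1+h_i/x$. Products of these realize any three polynomials in $1/x$ with constant term $1$ as $a_1,a_2,a_3$. By interpolation:
\begin{itemize}
\item[$(*)$] {\it There is a polynomial model in which $a_1,a_2,a_3$ have any prescribed values at finitely many non-zero points, and any prescribed coefficients of $1/x$.}\footnote{In \cite{whe} it is also required that $t_{jk}(x)|0\rangle$ and $\langle0|t_{kj}(x)$ be non-zero for $j<k$. This makes no difference. It holds whenever the three coefficients of $1/x$ are distinct, since by (\ref{zero}) the number $\langle0|E_{kj}E_{jk}|0\rangle$ is the difference of two of them. They can be chosen distinct in every use of $(*)$.}
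\end{itemize}
If a solution of (\ref{comm}), of any size, expands as $t_{ij}(x)=\delta_{ij}+E_{ij}/x+O(x^{-2})$, the $E_{ij}$ are called its {\it zero modes}. The terms of order $1/x$ in (\ref{comm}) give
\begin{align}
\label{zero}
[E_{ij},t_{kl}(y)]=\delta_{il}\,t_{kj}(y)-\delta_{kj}\,t_{il}(y).
\end{align}
We only ever expand finite sums of fixed operators with rational coefficients, so no question of convergence arises.

\subsection{Bethe vectors}

We follow the nested construction \cite{kr,res,whe}, with first-level rapidities $\lambda=(\lambda_1,\dots,\lambda_\ell)$ and second-level rapidities $\mu=(\mu_1,\dots,\mu_m)$. Let $V_{\alpha_1},\dots,V_{\alpha_\ell}$ be copies of $\mathbb{C}^2$ with basis $|2\rangle,|3\rangle$, and let $\mathcal{H}'=\mathcal{H}\otimes V_{\alpha_1}\otimes\cdots\otimes V_{\alpha_\ell}$. The first level consists of the maps $\mathbf{B}:\mathcal{H}'\to\mathcal{H}$ and $\mathbf{C}:\mathcal{H}\to\mathcal{H}'$,
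\begin{align*}
\mathbf{B}\big(h\otimes|k_1\dots k_\ell\rangle\big)
=
t_{1k_1}(\lambda_1)\cdots t_{1k_\ell}(\lambda_\ell)h,
\qquad
\mathbf{C}h
=
\sum_{k\in\{2,3\}^\ell}
t_{k_11}(\lambda_1)\cdots t_{k_\ell1}(\lambda_\ell)h\otimes|k_1\dots k_\ell\rangle.
\end{align*}
Let $D^{(1)}(x)$ be the lower right $2\times2$ block of $T(x)$. The second level consists of two $2\times2$ solutions of (\ref{rtt}) on $\mathcal{H}'$, whose rows and columns we label by $2,3$:
\begin{align*}
T^{B}_{\beta}(x)
&=
D^{(1)}_{\beta}(x)R_{\beta\alpha_\ell}(x,\lambda_\ell)\cdots R_{\beta\alpha_1}(x,\lambda_1),
&
T^{C}_{\beta}(x)
&=
R_{\beta\alpha_\ell}(x,\lambda_\ell)\cdots R_{\beta\alpha_1}(x,\lambda_1)D^{(1)}_{\beta}(x).
\end{align*}
With $|\Omega\rangle=|0\rangle\otimes|2\dots2\rangle$ and $\langle\Omega|=\langle0|\otimes\langle2\dots2|$, the Bethe vector and its dual are\footnote{In \cite{whe} each $R$-matrix in $T^B$ and $T^C$ is divided by $f$, and these factors are restored in the definition of the scalar product. The scalar products therefore agree.}
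\begin{align}
\label{bv}
|\lambda,\mu\rangle=\mathbf{B}\,t^{B}_{23}(\mu)|\Omega\rangle,
\qquad
\langle\mu,\lambda|=\langle\Omega|t^{C}_{32}(\mu)\,\mathbf{C}.
\end{align}
As a matrix in the space $\beta$, the factor $R_{\beta\alpha_i}(x,\lambda_i)$ has entries $\delta_{jk}+g(x,\lambda_i)|k\rangle\langle j|_{\alpha_i}$. Every factor of $T^C$ is therefore lower triangular on $\langle\Omega|$, and
\begin{align}
\label{vac}
\langle\Omega|t^C_{23}(x)=0,
\qquad
\langle\Omega|t^C_{22}(x)=a_2(x)f(x,\lambda)\langle\Omega|,
\qquad
\langle\Omega|t^C_{33}(x)=a_3(x)\langle\Omega|.
\end{align}

\subsection{Exchanging the two levels}

\begin{myLemma}
\label{l:refl}
The operators $\widetilde t_{ij}(x)=t_{4-j,4-i}(-x)$ form a model with the same pseudo-vacua and with $\widetilde a_i(x)=a_{4-i}(-x)$. Its Bethe vector and dual Bethe vector, with $-\mu$ at the first level and $-\lambda$ at the second, are $|\lambda,\mu\rangle$ and $\langle\mu,\lambda|$.
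\end{myLemma}

\begin{proof}
In this proof all auxiliary spaces are $\mathbb{C}^3$. Let $\tau$ be the transposition $|i\rangle\langle j|\mapsto|4-j\rangle\langle4-i|$, applied in each of them, so that $\widetilde T(x)=T(-x)^\tau$. It fixes $R(x,y)=R(-y,-x)$, and so it turns (\ref{rtt}) into the same relation for $\widetilde T$. The pseudo-vacuum conditions are immediate.

Put $\mathsf{T}_\alpha=T_{\alpha_1}(\lambda_1)\cdots T_{\alpha_\ell}(\lambda_\ell)$ and $\mathsf{T}_\beta=T_{\beta_1}(\mu_1)\cdots T_{\beta_m}(\mu_m)$. Let $\mathsf{R}$ be the product of all $R_{\beta_j\alpha_i}(\mu_j,\lambda_i)$, where factors sharing a space are written with the first-level index $i$ decreasing and the second-level index $j$ increasing. By (\ref{rtt}),
\begin{align*}
\mathsf{M}:=\mathsf{T}_\alpha\mathsf{T}_\beta\mathsf{R}=\mathsf{R}\,\mathsf{T}_\beta\mathsf{T}_\alpha .
\end{align*}
Since $\mathsf{R}$ is a linear combination of permutations, it creates no index $1$ from indices $2,3$. The two forms of $\mathsf{M}$ thus rewrite the two definitions (\ref{bv}) as
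\begin{align*}
|\lambda,\mu\rangle
=
\langle1^\ell_\alpha\,2^m_\beta|\mathsf{M}|2^\ell_\alpha\,3^m_\beta\rangle\,|0\rangle,
\qquad
\langle\mu,\lambda|
=
\langle0|\,\langle2^\ell_\alpha\,3^m_\beta|\mathsf{M}|1^\ell_\alpha\,2^m_\beta\rangle .
\end{align*}
Now $\mathsf{R}^\tau$ is the product of the same factors in reverse order, with $j$ decreasing and $i$ increasing. Hence $\mathsf{M}^\tau=\mathsf{T}_\beta^\tau\mathsf{T}_\alpha^\tau\mathsf{R}^\tau$ is the operator $\mathsf{M}$ of the model $\widetilde T$, with first level $-\mu$ in the spaces $\beta$ and second level $-\lambda$ in the spaces $\alpha$. Its entries $\langle1^m_\beta\,2^\ell_\alpha|\mathsf{M}^\tau|2^m_\beta\,3^\ell_\alpha\rangle$ and $\langle2^m_\beta\,3^\ell_\alpha|\mathsf{M}^\tau|1^m_\beta\,2^\ell_\alpha\rangle$ are the two entries of $\mathsf{M}$ displayed above.
\end{proof}

The vectors (\ref{bv}) are symmetric in $\mu$, and by the lemma also in $\lambda$. From now on we treat $\lambda$ and $\mu$ as sets.

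\section{Results from $SU(2)$ theory}
\label{s:su2}

In this section $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a $2\times2$ solution of (\ref{rtt}), and $X=\{x_1,\dots,x_n\}$.

\subsection{Slavnov's formula}

Suppose there are pseudo-vacua on which $A,D$ have eigenvalues $a,d$, and put $r=a/d$. Slavnov's theorem \cite{sla} states that if $Y=\{y_1,\dots,y_n\}$ satisfies $r(y)=f(y,Y\sm y)/f(Y\sm y,y)$ for all $y\in Y$, then $\langle0|C(X)B(Y)|0\rangle/(d(X)d(Y))$ equals
\begin{align}
\label{slav}
\mathcal{N}(X|Y;r)
=
\frac{
\det\Big(\dfrac{1}{y_j-x_i}\Big[r(x_i)\prod_{k\neq j}(y_k-x_i+1)-\prod_{k\neq j}(y_k-x_i-1)\Big]\Big)_{1\leq i,j\leq n}
}
{\prod_{i<j}(x_j-x_i)(y_i-y_j)} .
\end{align}

\subsection{Action of the zero mode}

For two functions $p,q$ and $x\in X$, define
\begin{align*}
\kappa_X(x;p,q)=p(x)f(X\sm x,x)-q(x)f(x,X\sm x).
\end{align*}
The next lemma is the calculation behind the highest weight property of Bethe eigenvectors \cite{ft,fad}.

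\begin{myLemma}
\label{l:su2}
Let the matrix be $1+O(1/x)$ at infinity, and let $E$ be the zero mode of $B$. Suppose that $\langle\Omega|$ is annihilated by $B(x)$, and that $A(x),D(x)$ act on it by $p(x),q(x)$. Then $\langle X|=\langle\Omega|C(X)$ satisfies
\begin{align*}
\langle X|E=\sum_{x\in X}\kappa_X(x;p,q)\,\langle X\sm x| .
\end{align*}
\end{myLemma}

\begin{proof}
We use the basic formulae of the algebraic Bethe Ansatz \cite{kbi,fad},
\begin{align*}
\langle X|A(y)
&=
p(y)f(X,y)\langle X|
+\sum_{x\in X}g(y,x)\,p(x)f(X\sm x,x)\,\langle(X\sm x)\cup y|,
\\
\langle X|D(y)
&=
q(y)f(y,X)\langle X|
+\sum_{x\in X}g(x,y)\,q(x)f(x,X\sm x)\,\langle(X\sm x)\cup y|,
\end{align*}
and argue by induction from $\langle\Omega|E=0$. By (\ref{zero}) we have $[C(y),E]=A(y)-D(y)$, so
\begin{align*}
\langle X\cup y|E=\langle X|E\,C(y)+\langle X|A(y)-\langle X|D(y).
\end{align*}
On the right, $\langle X|$ appears with coefficient $\kappa_{X\cup y}(y;p,q)$. Since $1+g=f$, the three contributions to $\langle(X\sm x)\cup y|$ add up to $\kappa_{X\cup y}(x;p,q)$.
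\end{proof}

\subsection{A determinant of Vandermonde type}

The determinant of \cite{kos,fw} is
\begin{align}
\label{van}
\mathcal{V}(X;p,q)
=
\frac{\det\big(p(x_i)x_i^{j-1}-q(x_i)(x_i+1)^{j-1}\big)_{1\leq i,j\leq n}}
{\prod_{i<j}(x_j-x_i)}
=
\sum_{X=I\sqcup J}(-1)^{|J|}p(I)q(J)f(J,I).
\end{align}
The second equality follows from linearity in the rows and the Vandermonde formula.

\begin{myLemma}
\label{l:van}
We have $\sum_{x\in X}\kappa_X(x;p,q)\,\mathcal{V}(X\sm x;p,q)=n\,\mathcal{V}(X;p,q)$.
\end{myLemma}

\begin{proof}
Insert the sum (\ref{van}) on the left. The term $(-1)^{|J|}p(I)q(J)f(J,I)$ then occurs with the factor
\begin{align*}
\sum_{x\in I}f(I\sm x,x)+\sum_{x\in J}f(x,J\sm x).
\end{align*}
The second sum is the sum of the finite residues of $f(z,J)=1+|J|/z+O(z^{-2})$, so it equals $|J|$. Negating the variables shows that the first equals $|I|$.
\end{proof}

\section{$SU(3)$ scalar products at infinite Bethe roots}
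\label{s:su3}

\subsection{The scalar product and the Bethe equations}
\label{ss:def}

Let $|\lc|=|\lb|=\ell$ and $|\mc|=|\mb|=m$. The normalized scalar product is
\begin{align}
\label{sp}
S(\mc,\lc|\lb,\mb)
=
\frac{\langle\mc,\lc|\lb,\mb\rangle}{a_3(\mc)a_2(\lc)a_2(\lb)a_3(\mb)} .
\end{align}
We call $r_1(x)$ for $x\in\lc\cup\lb$, and $r_2(x)$ for $x\in\mc\cup\mb$, the {\it $r$-values}. There is a polynomial $\mathcal{P}$, the same for all models, which expresses $S$ in terms of the $r$-values. It has degree at most one in each of them, and its coefficients are rational in the rapidities (see \cite{res}, or Appendix {\bf\ref{app:poly}}). By $(*)$ it is unique, so it is Reshetikhin's sum. We shall not need to know its coefficients.

The Bethe equations for $\lb,\mb$ are
\begin{align}
\label{bethe}
r_1(y)=\frac{f(y,\lb\sm y)}{f(\lb\sm y,y)}\,f(\mb,y)
\quad(y\in\lb),
\qquad
r_2(y)=\frac{f(y,\mb\sm y)}{f(\mb\sm y,y)}\,\frac{1}{f(y,\lb)}
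\quad(y\in\mb).
\end{align}
Let $\Son(\mc,\lc|\lb,\mb)$ be the result of substituting these expressions into $\mathcal{P}$. It is rational in all the rapidities, which are now free, and polynomial in the $r$-values at $\lc$ and $\mc$, which are arbitrary constants. This is the function whose limits are computed in \cite{whe}.

\subsection{The factorization formulae}

\begin{myTheorem}[Wheeler]
\label{t:main}
For all $\ell,m\geq0$, with the limits taken one at a time in any order,
\begin{align}
\label{f1}
\frac{1}{m!}\lim_{\mb_m,\dots,\mb_1\to\infty}
\mb_1\cdots\mb_m\,\Son(\mc,\lc|\lb,\mb)
&=
\mathcal{V}\big(\mc;\,r_2f(\cdot,\lc),\,1\big)\ \mathcal{N}(\lc|\lb;r_1),
\\
\label{f2}
\frac{1}{\ell!}\lim_{\lb_\ell,\dots,\lb_1\to\infty}
\lb_1\cdots\lb_\ell\,\Son(\mc,\lc|\lb,\mb)
&=
\mathcal{V}\big(\lc;\,r_1,\,f(\mc,\cdot)\big)\ \mathcal{N}(\mc|\mb;r_2).
\end{align}
\end{myTheorem}

The proof occupies the rest of this section.

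\subsection{Sending one rapidity to infinity}

\begin{myLemma}
\label{l:rec}
In a polynomial model we have, for $y\in\mb$ and for $y\in\lb$ respectively,
\begin{align}
\label{r1}
\lim_{y\to\infty}y\,S(\mc,\lc|\lb,\mb)
&=
\sum_{x\in\mc}\kappa_{\mc}\big(x;\,r_2f(\cdot,\lc),\,1\big)\,S(\mc\sm x,\lc|\lb,\mb\sm y),
\\
\label{r2}
\lim_{y\to\infty}y\,S(\mc,\lc|\lb,\mb)
&=
\sum_{x\in\lc}\kappa_{\lc}\big(x;\,r_1,\,f(\mc,\cdot)\big)\,S(\mc,\lc\sm x|\lb\sm y,\mb).
\end{align}
\end{myLemma}

\begin{proof}
Zero modes add when matrices are multiplied, so $t^B_{23}$ and $t^C_{23}$ have the same zero mode,
\begin{align*}
E=E_{23}+\sum_{i=1}^{\ell}|3\rangle\langle2|_{\alpha_i}.
\end{align*}
By (\ref{zero}) we have $[E_{23},t_{12}]=t_{13}$ and $[t_{31},E_{23}]=t_{21}$, while $E_{23}$ commutes with $t_{13}$ and $t_{21}$. The Leibniz rule gives
\begin{align}
\label{inter}
\mathbf{B}E=E_{23}\mathbf{B},
\qquad
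\mathbf{C}E_{23}=E\,\mathbf{C}.
\end{align}
For $y\in\mb$, the first of these relations yields
\begin{align}
\label{ket}
\lim_{y\to\infty}y\,|\lb,\mb\rangle
=
\mathbf{B}E\,t^B_{23}(\mb\sm y)|\Omega\rangle
=
E_{23}|\lb,\mb\sm y\rangle .
\end{align}
The second, together with (\ref{vac}) and Lemma {\bf\ref{l:su2}} for the matrix $T^C$, yields
\begin{align}
\label{bra}
\langle\mc,\lc|E_{23}
=
\langle\Omega|t^C_{32}(\mc)E\,\mathbf{C}
=
\sum_{x\in\mc}\kappa_{\mc}\big(x;\,a_2f(\cdot,\lc),\,a_3\big)\,\langle\mc\sm x,\lc| .
\end{align}
Apply $\langle\mc,\lc|$ to (\ref{ket}), use (\ref{bra}), and normalize as in (\ref{sp}). Since $a_3(y)\to1$, this gives (\ref{r1}).

For $y\in\lb$, use (\ref{ket}) and (\ref{bra}) in the reflected model of Lemma {\bf\ref{l:refl}}, which is again polynomial. The rapidity sent to infinity is now $-y$. As $f(-u,-v)=f(v,u)$, the coefficient belonging to $x\in\lc$ is
\begin{align*}
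a_2(x)f(\mc,x)f(x,\lc\sm x)-a_1(x)f(\lc\sm x,x)
=
-\kappa_{\lc}\big(x;\,a_1,\,a_2f(\mc,\cdot)\big).
\end{align*}
The two signs cancel, and normalizing gives (\ref{r2}).
\end{proof}

\subsection{Sending one Bethe root to infinity}

In $\Son$ the $r$-values at all the Bethe roots move with $y$, so the limit is not taken inside a fixed model. The recursions are nevertheless unchanged.

\begin{myLemma}
\label{l:on}
Equations {\rm(\ref{r1})} and {\rm(\ref{r2})} hold with $\Son$ in place of $S$.
\end{myLemma}

\begin{proof}
Fix all rapidities except $y$. Let $r$ be the $r$-value at $y$ and $\rho$ the vector of all other $r$-values, and write
\begin{align*}
\mathcal{P}=U(y,\rho)+(r-1)W(y,\rho).
\end{align*}
Let $L(\rho)$ be the right hand side of the equation in question, as a polynomial in $\rho$. Given any numerical $\rho$, use $(*)$ to choose two polynomial models with this $\rho$, in which $y(r-1)$ tends to two different constants. In both of them Lemma {\bf\ref{l:rec}} says that
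\begin{align*}
y\,U(y,\rho)+y(r-1)\,W(y,\rho)\longrightarrow L(\rho).
\end{align*}
Subtracting the two statements gives $W(y,\rho)\to0$, and then either one gives $y\,U(y,\rho)\to L(\rho)$. These are polynomials in $\rho$ of bounded degree which converge at every point, so their coefficients converge.

Now substitute (\ref{bethe}). Each factor $f$ containing $y$ is $1+O(1/y)$. Hence $y(r-1)$ stays bounded, and $\rho$ tends to the vector $\rho_0$ prescribed by the Bethe equations with the root $y$ deleted. It follows that $y\,\Son\to L(\rho_0)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Apply (\ref{r1}) to $\Son$ repeatedly. The coefficients $\kappa$ do not involve the Bethe roots, and the functions $p=r_2f(\cdot,\lc)$, $q=1$ are the same at every step. By Lemma {\bf\ref{l:van}} and induction on $m$, the left hand side of (\ref{f1}) equals
\begin{align*}
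\mathcal{V}\big(\mc;\,r_2f(\cdot,\lc),\,1\big)\ \Son(\emptyset,\lc|\lb,\emptyset).
\end{align*}
In the same way, (\ref{r2}) shows that the left hand side of (\ref{f2}) equals
\begin{align*}
\mathcal{V}\big(\lc;\,r_1,\,f(\mc,\cdot)\big)\ \Son(\mc,\emptyset|\emptyset,\mb).
\end{align*}
By $(*)$, each of the two remaining factors $\Son$ is the value of $S$ in a model where the surviving Bethe equations hold. They are thus $SU(2)$ scalar products, for the upper left and the lower right $2\times2$ block of $T(x)$. Slavnov's formula evaluates them as $\mathcal{N}(\lc|\lb;r_1)$ and $\mathcal{N}(\mc|\mb;r_2)$. \qed

\section{Discussion}
\label{s:disc}

The reason for the factorization is equation (\ref{inter}). An infinite second-level root acts only on the second level of the dual vector. That level is an $SU(2)$ model in which the $\lc$ are inhomogeneities, and this accounts for the factor $f(\cdot,\lc)$ in (\ref{f1}).

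Lemma {\bf\ref{l:on}} allows any selection of roots from the two families to be sent to infinity, in any order. Removing all of $\mb$ and then all of $\lb$, or the other way round, and dividing by $\ell!\,m!$, gives respectively
\begin{align*}
\mathcal{V}\big(\mc;r_2f(\cdot,\lc),1\big)\,\mathcal{V}(\lc;r_1,1)
\qquad\text{and}\qquad
\mathcal{V}\big(\lc;r_1,f(\mc,\cdot)\big)\,\mathcal{V}(\mc;r_2,1).
\end{align*}
These are the two unequal double limits found in \cite{whe}. By (\ref{ket}) and its reflection, they come from the vectors $E_{23}^mE_{12}^\ell|0\rangle$ and $E_{12}^\ell E_{23}^m|0\rangle$, which differ because $[E_{23},E_{12}]=E_{13}$.

\appendix

\section{Polynomial form of the scalar product}
\label{app:poly}

We prove the existence of the polynomial $\mathcal{P}$ of Subsection {\bf\ref{ss:def}}, so that nothing above depends on the sum formula of \cite{res}. A linear combination is called {\it universal} if its coefficients are rational in the rapidities and do not depend on the model.

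{\bf 1.} Fix a finite set of rapidities. A {\it word} is a product of entries $t_{ij}(x)$ in which each of these rapidities occurs once. It is {\it ordered} if its factors appear in the order
\begin{align*}
t_{12},\ t_{13},\ t_{23},\ t_{22},\ t_{33},\ t_{32},\ t_{11},\ t_{21},\ t_{31}.
\end{align*}
Sort each word by adjacent transpositions, using (\ref{comm}). The finite column $\mathbf{w}$ of all words then satisfies $\mathbf{w}=\mathbf{o}+G\mathbf{w}$, where $\mathbf{o}$ consists of ordered words and the entries of $G$ are integer combinations of the $g(x,y)$. When all rapidities are scaled to infinity $G$ tends to zero, so $\det(1-G)$ is not identically zero. Every word is therefore a universal combination of ordered words. The same argument applies within the block $D^{(1)}$.

{\bf 2.} Let $i,j\geq2$. By (\ref{comm}), both terms of $[t_{ij}(x),t_{k1}(y)]$ end with $t_{i1}$, and both terms of $[t_{ij}(x),t_{1k}(y)]$ begin with $t_{1j}$. For a word $u$ in the entries of $D^{(1)}$, induction on its length now gives
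\begin{align*}
t_{k1}(y)\,u|0\rangle=\delta_{k1}a_1(y)\,u|0\rangle,
\qquad
\langle0|u\,t_{12}(y)=\langle0|u\,t_{13}(y)=0 .
\end{align*}

{\bf 3.} By (\ref{bv}), $\langle\mc,\lc|\lb,\mb\rangle$ is a universal combination of terms $\langle0|u\,w\,u'|0\rangle$. Here $u,u'$ are words in the entries of $D^{(1)}$ with rapidities $\mc,\mb$, and $w$ is a word with rapidities $\lc\cup\lb$. Order $w$ and apply {\bf 2}. This leaves factors $a_1$ at first-level rapidities, and the expectation of a word in the entries of $D^{(1)}$. Ordering that word in turn, we obtain a universal combination of products $\prod_x a_{i(x)}(x)$, taken over all rapidities, with $i(x)\neq1$ at the second level.

Lemma {\bf\ref{l:refl}} gives another such expression, with $i(x)\neq3$ at the first level. By $(*)$ the two expressions have the same coefficients, so both restrictions hold at once. Division by the denominator of (\ref{sp}) produces $\mathcal{P}$.

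\section{Reshetikhin's partition function}
\label{app:pf}

The evaluation of this partition function is the first step of the proof in \cite{whe}. We have bypassed it, but it is of independent interest and can also be shortened.

Let $T^w(x)$ be the product of the matrices $\big(\delta_{ij}+g(x,w_k)|j\rangle\langle i|\big)$ for $1\leq k\leq\ell$, and let $T^v(x)$ be the product of the matrices $\big(\delta_{ij}+g(v_k,x)|i\rangle\langle j|\big)$ for $1\leq k\leq m$. Each factor acts in its own copy of $\mathbb{C}^3$ and satisfies (\ref{rtt}). With $T=T^wT^v$, the partition function and the six-vertex domain wall partition function are
\begin{align*}
Z(\lambda,\mu|w,v)=\langle2^\ell3^m|t_{32}(\mu)t_{12}(\lambda)|1^\ell2^m\rangle,
\qquad
Z(\lambda|w)=\langle2^\ell|t^w_{12}(\lambda)|1^\ell\rangle .
\end{align*}
We quote three classical properties of the latter \cite{kor,ize}. It satisfies $Z(-X|-Y)=Z(Y|X)$. The ratio $\widehat Z(X|Y)=Z(X|Y)/f(X,Y)$ has poles only at $x-y=-1$. A variable common to $X$ and $Y$ can be deleted from both without changing $\widehat Z$.

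\begin{myTheorem}[Wheeler]
Summing over all partitions $\lambda=\li\sqcup\lii$, $\mu=\mi\sqcup\mii$ with $|\lii|=|\mii|$,
\begin{align*}
Z(\lambda,\mu|w,v)
=
\sum f(\mi,\mii)f(\lii,\li)f(\mi,\li)\,
Z(\lii|\mii)\,Z(\li\cup\mii|w)\,Z(v|\mi\cup\lii).
\end{align*}
\end{myTheorem}

\begin{proof}
By (\ref{comm}), $t_{i2}(x)t_{12}(y)=f(x,y)t_{12}(y)t_{i2}(x)-g(x,y)t_{12}(x)t_{i2}(y)$. Iterating,
\begin{align}
\label{exch}
t_{i2}(\mu)t_{12}(\lambda)=\sum_YK_Y\,t_{12}(Y)t_{i2}(Y^c),
\qquad
Y=\li\cup\mii,
\quad
Y^c=\mi\cup\lii,
\end{align}
with coefficients $K_Y$ that depend neither on $i$ nor on the solution of (\ref{rtt}).

Take $i=3$. We have $t^w_{3k}|1^\ell\rangle=\delta_{3k}|1^\ell\rangle$ and $t^v_{k2}|3^m\rangle=\delta_{k2}|3^m\rangle$. By conservation of weight, $t^v_{32}(Y^c)|2^m\rangle$ is a multiple of $|3^m\rangle$. Transposing the $m$ sites and exchanging the labels $1$ and $3$ identifies the multiple as $Z(-Y^c|-v)=Z(v|Y^c)$. Hence
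\begin{align}
\label{z1}
Z(\lambda,\mu|w,v)=\sum_YK_Y\,Z(Y|w)Z(v|Y^c).
\end{align}
Next take $i=2$ and the solution $T^w$. Since $\langle2^\ell|t^w_{22}(x)=f(x,w)\langle2^\ell|$ and $t^w_{22}(x)|1^\ell\rangle=|1^\ell\rangle$,
\begin{align}
\label{z2}
f(\mu,w)Z(\lambda|w)=\sum_YK_Y\,Z(Y|w),
\qquad\text{that is,}\qquad
\widehat Z(\lambda|w)=\sum_YK_Y\,\frac{\widehat Z(Y|w)}{f(Y^c,w)} .
\end{align}
Set $w$ equal to one of the sets $Y$. All other terms vanish, because $1/f(x,y)$ vanishes at $x=y$. We find $K_Y=f(Y^c,Y)\widehat Z(\lii|\mii)$, and substitution in (\ref{z1}) gives the formula.
\end{proof}

Both expansions (\ref{z1}) and (\ref{z2}) occur in \cite{whe}, and a closed form of (\ref{exch}) is given in \cite{bprs}. A proof of the formula by residues is in \cite{bprs1}. The only saving here is that the coefficients are read from (\ref{z2}), so no three-colour lattice has to be specialized.

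\end{document}
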